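\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:}}{$\blacksquare$\medskip}
\newenvironment{prevproof}[2]{\noindent\textbf{Proof of #1~\ref{#2}:}}{$\blacksquare$\medskip}

\title{Quality Wins, but Slowly:\\
the Optimal Speed of Preferential Attachment with Fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In preferential attachment with fitness, a vertex of quality $f$ that has received $k$ links attracts the next one with probability proportional to $f\,g(k)$. The attachment function $g$ describes how a ranking or recommendation system rewards popularity. When $g$ is linear, a constant fraction of the links goes to mediocre vertices forever. When $g$ is a superlinear power, an early vertex can capture the network. Can some $g$ move almost all links to the best vertices, and how fast?

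We answer both questions over all attachment functions, with no monotonicity or regularity assumption. Let the \emph{regret} be the average gap between the top quality and the quality of the recipients of the first $n$ links. For quality distributions with a polynomial tail at the top, every $g$ almost surely has regret at least $(\log n)^{-1-o(1)}$ infinitely often. One explicit $g$ matches this bound and has expected regret $O(1/\log n)$. It is superlinear, but it demotes a vertex whenever its degree reaches a power of a fixed constant. Both results follow from theorems for general bounded quality distributions, which compare the links to a Gibbs distribution at temperature about $1/\log n$.
\end{abstract}

\bigskip
\noindent\textbf{Keywords:} random graphs, preferential attachment, fitness, popularity bias, regret

\section{Introduction}

Search engines, citation indices and online stores cannot observe quality. They count links, citations or purchases, and they give more exposure to items with higher counts. The hope is that this feedback amplifies small differences in quality until the best items dominate. But it also amplifies differences in arrival time, and the best items usually arrive late. This paper determines how well any such feedback can favor quality over a head start.

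\paragraph{Preferential Attachment Models.}
Bianconi and Barab\'asi~\cite{BB} added a random quality, or \emph{fitness}, to the preferential attachment model of~\cite{BA}. In their model a vertex attracts links in proportion to its fitness times its degree. Borgs, Chayes, Daskalakis and Roch~\cite{BCDR} determined the limiting distribution of links across fitnesses; see also~\cite{DO}. They proved that there is an \emph{innovation-pays-off} phase, in which part of the links keeps moving to fitter vertices. They asked at what rate the fitter vertices take over, and how this depends on the fitness distribution. For regularly varying tails, Dereich, Mailler and M\"orters~\cite{DMM} showed that in this phase the fitness of the vertex of largest degree is at distance of order $1/\log n$ from the top.

These results concern the linear rule, under which quality never wins completely. In every phase, the limit found in~\cite{BCDR} leaves a positive fraction of the received links at fitnesses bounded away from the top.

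\paragraph{General Attachment Functions.}
The designer of a ranking system is free to replace the degree by any function $g$ of the degree. Much is known about degree distributions~\cite{RTV,Iyer23} and persistent hubs~\cite{BanBha} for general $g$. For superlinear powers, Oliveira and Spencer~\cite{OS} proved that only one vertex receives infinitely many links, and Iyer and Lodewijks~\cite{IL} gave criteria for this to remain true with fitness. Irregular functions can behave very differently. Galganov and Ilienko~\cite{GI} and Iyer~\cite{Iyer26} used them to settle questions on explosion and persistence in models without fitness.

The effect of popularity feedback on the quality of the chosen items has been studied for web ranking~\cite{Pandey}, by simulation~\cite{CNMF}, and for powers of the market share in markets with finitely many products~\cite{MVBB}. For a growing network, we know of no earlier proof that some $g$ sends almost all links to the top, and of no bound on the speed that holds for every $g$.

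\paragraph{Our Results.}
We take up the two questions of~\cite{BCDR} for the \emph{best possible} attachment function. Normalize the top fitness to $1$. If $\qcal$ is the fitness distribution, let $\qcal_s$ be the distribution proportional to $f^s\,\diff\qcal(f)$. This is the Gibbs distribution at temperature $1/s$ for the energy $-\log f$. We prove:
\begin{itemize}
\item a \emph{speed limit}: for every $g$, almost surely there are infinitely many $n$ at which nearly all of the first $n$ links lie below the upper quantiles of $\qcal_s$, with $s=\log n\,(\log\log n)^4$;
\item a \emph{matching rule}: one function $g^*$, which does not depend on $\qcal$, makes the recipients of the links at least as fit as a sample from $\qcal_{c\log n}$, up to a small error.
\end{itemize}
For polynomial and stretched exponential tails, these bounds determine the optimal exponent of the regret. In particular, the scale $1/\log n$ found in~\cite{DMM} is not a defect of the linear rule. No attachment function can sustain a scale that is smaller by more than a power of $\log\log n$, and $g^*$ brings the average link to this scale.

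This is far slower than what learning algorithms achieve. In the bandit problem with infinitely many arms of uniform quality, the optimal average regret is of order $n^{-1/2}$~\cite{Berry}. In our setting too, a rule that may use arrival times has polynomially small regret. The logarithm is the price of ranking by popularity alone. It resembles the logarithmic cooling schedule of simulated annealing~\cite{Hajek}, although the proofs are unrelated.

\paragraph{Proof Techniques.}
P\'olya urns and Malthusian branching processes describe a network through an equilibrium. An arbitrary $g$ need not have one. It can produce bursts, long pauses and synchronized races, and the associated continuous-time process can explode. We therefore compute no limits. We change the fitness of a single vertex, compensate at some of its steps by a change in its luck, and bound the effect on the rest of the network by a shift in time. Both of our theorems come from this comparison.

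\subsection{Definitions and Main Result}

\paragraph{The Model.}
We allow any number of links per vertex.

\begin{definition}[Attachment Scheme with Fitness]
Let $\qcal$ be a probability distribution on $(0,1]$, let $m\ge1$ be an integer, and let $g:\{0,1,2,\ldots\}\to(0,\infty)$ be arbitrary. Vertices $1,2,\ldots$ have independent fitnesses $F_1,F_2,\ldots$ with law $\qcal$. Each vertex $w\geq2$ in turn sends $m$ links, one at a time. A link goes to $v<w$ with probability proportional to $F_v\,g(k_v)$, where $k_v$ is the number of links that $v$ has received so far.
\end{definition}

Apart from the initial self-loop, the model of~\cite{BCDR} is the case $m=1$, $g(k)=k+1$. Put $\psi(\eps)=\qcal([1-\eps,1])$. Throughout we assume that
\[
\psi(\eps)>0\ \text{ for all }\eps>0,\qquad \qcal(\{1\})=0.
\]
The first condition normalizes a bounded distribution. The second says that a better vertex is always still to come.

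Let $V_i$ be the recipient of the $i$-th link. We define the link counts and the \emph{regret} by
\[
M_n(B)=\#\{i\le n: F_{V_i}\in B\},\qquad R_n=\frac1n\sum_{i=1}^n(1-F_{V_i}),
\]
and, for $s\ge0$, the tilted distribution by
\[
\diff\qcal_s(f)=\frac{f^s\,\diff\qcal(f)}{\int x^s\,\diff\qcal(x)}.
\]
The family $\qcal_s$ is stochastically increasing in $s$ and concentrates at $1$ as $s\to\infty$.

\paragraph{Main Result.}
The first theorem makes no assumption on $g$.

\begin{theorem}[Speed Limit]\label{thm:limit}
Let $s_n=\log n\,(\log\log n)^4$, and let $(q_n)$ be a nondecreasing sequence with $\qcal_{s_n}((q_n,1])\le(\log\log n)^{-2}$ for all large $n$. Then, for every attachment function $g$, almost surely
\[
\liminf_{n\to\infty}\frac{M_n((q_n,1])}{n}=0.
\]
\end{theorem}

For an integer $A\ge2$, call the degrees $A,A^2,A^3,\ldots$ \emph{checkpoints}, and set
\begin{equation}\label{eq:gstar}
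g^*(k)=\begin{cases}\ell^4, & k=A^\ell\text{ for some }\ell\ge1,\\ (k+1)^4,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}[Checkpoint Rule]\label{thm:rule}
There are absolute constants $A$, $c>0$ and $C$ with the following property. Let $g=g^*$. For every $\qcal$ and $m$, all sufficiently large $n$, and all $q\in(0,1]$,
\[
\frac{\E M_n((0,q])}{n}\le \qcal_{c\log n}((0,q])+\frac{C}{(\log n)^{3}}.
\]
\end{theorem}

\paragraph{Optimal Regret.}
The two theorems compare the links with the same family of distributions, at parameters that differ by a power of $\log\log n$. They give the following rates. The first case includes the uniform distribution and all Beta distributions.

\begin{corollary}[Optimal Exponents]\label{cor:rates}
\begin{enumerate}
\item Suppose $\psi(\eps)\asymp\eps^\alpha$ with $\alpha>0$. There is $c_1>0$ such that, for every $g$, almost surely
\[
R_n\ge\frac{c_1}{\log n\,(\log\log n)^{4+2/\alpha}}\quad\text{for infinitely many }n.
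\]
For $g^*$ we have $\E R_n=O(1/\log n)$, and almost surely $R_n=O(\log\log n/\log n)$.
\item Suppose $\psi(\eps)=\exp(-\eps^{-\kappa+o(1)})$ with $\kappa>0$, and let $\gamma=1/(1+\kappa)$ and $\eta>0$. For every $g$, almost surely $R_n\ge(\log n)^{-\gamma-\eta}$ for infinitely many $n$. For $g^*$, almost surely $R_n=O((\log n)^{-\gamma+\eta})$.
\end{enumerate}
\end{corollary}

\paragraph{Scope of the Speed Limit.}
Theorem~\ref{thm:limit} concerns rules that see only the degree, and it gives a bound at infinitely many $n$. The barrier disappears if a rule may use arrival times, or if it only has to perform well at one given size.

\begin{proposition}[Two Ways Around]\label{prop:around}
Let $m=1$ and let $\qcal$ be uniform on $[1/2,1]$.
\begin{enumerate}
\item If the weights $g(k_v)$ are replaced by nonnegative weights chosen as a function of the current degrees and the arrival order, one can achieve $\E R_n=O(n^{-1/10})$.
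\item For each $n$ there is an attachment function, depending on $n$, with $\E R_n=O(n^{-1/33})$.
\end{enumerate}
\end{proposition}

By the second part, a proof of Theorem~\ref{thm:limit} cannot examine one size at a time. It has to use the fact that the leaders must be replaced again and again.

\paragraph{Proof Sketch.}
We run the process in continuous time, where each vertex climbs through the degrees at its own random pace. Among $n$ vertices, luck can remove about $\log n$ steps of this climb. The remaining steps take an amount of time that we call \emph{rigid}. A late vertex that becomes the leader has to spend this time during its own life. It follows that, infinitely often, the growth from $\sqrt n$ to $n$ links takes almost as long as the rigid time of the leaders.

In such a period, lower the fitness of one vertex by $\eps$. We keep the durations of its $O(\log n)$ slowest steps, which costs a factor $n^{-O(\eps)}$ in probability. Its other steps are delayed by about $\eps$ times the length of the period. Over such a delay the network typically grows by a factor of about $n^{\eps}$. So, up to powers of $\log\log n$ in the exponent, the network prefers the fitter version of the vertex by a factor of at most $n^{\eps}$. This is Theorem~\ref{thm:limit}.

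Under $g^*$, a vertex that waits at its checkpoints for a typical amount of time is overtaken. Every large hub has therefore passed order $\log n$ checkpoints unusually fast. Each fast passage is evidence of high fitness, and together they give Theorem~\ref{thm:rule}.

\paragraph{Organization of the Paper.}
Section~\ref{sec:clocks} sets up the continuous-time process. Sections~\ref{sec:limit} and~\ref{sec:rule} prove the two theorems, and Section~\ref{sec:open} lists open problems. Corollary~\ref{cor:rates} and Proposition~\ref{prop:around} are proved in Appendices~\ref{app:rates} and~\ref{app:around}.

\paragraph{Notation.}
Logarithms are natural. A vertex is at \emph{level} $k$ when it has received exactly $k$ links. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\section{Exponential Clocks}\label{sec:clocks}

We use the classical embedding of Athreya and Karlin~\cite{AK} and of Rubin (see~\cite{Davis}).

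\paragraph{Definition of the Process.}
Let $E_{v,k}$, for $v\ge1$ and $k\ge0$, be independent exponential variables of mean one, independent of the fitnesses. Put
\[
H_{v,k}=\frac{E_{v,k}}{F_v\,g(k)},\qquad S_{v,k}=\sum_{i<k}H_{v,i}.
\]
The \emph{holding time} $H_{v,k}$ is the time that $v$ spends at level $k$. Set $\tau_0=0$. Vertex $v$ starts at time $\sigma_v=\tau_{m(v-1)}$, and its $k$-th link is scheduled at $t_{v,k}=\sigma_v+S_{v,k}$. Recursively, $\tau_n$ is the $n$-th smallest, counting multiplicity, of the times
\begin{equation}\label{eq:tau}
t_{v,k},\qquad m(v-1)<n,\quad k\ge1.
\end{equation}
The vertices omitted in~\eqref{eq:tau} start no earlier than $\tau_n$, so $\tau_n$ is also the $n$-th smallest of all scheduled times. Almost surely there are no ties. By the memoryless property, the vertices that receive links at $\tau_1,\tau_2,\ldots$ have the same joint law with the fitnesses as $V_1,V_2,\ldots$.

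The limit $\tau_\infty=\lim\tau_n$ may be finite. For $t<\tau_\infty$, let
\[
d_v(t)=\#\{k\ge1:t_{v,k}\le t\},\qquad N(t)=\sum_v d_v(t)=\max\{n:\tau_n\le t\}.
\]

\paragraph{Basic Comparison Result.}
Delaying one vertex cannot delay the network by a larger amount. This statement is deterministic.

\begin{lemma}[Delay]\label{lem:delay}
Suppose $d_v(\tau_n)\le K$. Increase the holding times of $v$ by nonnegative amounts, and let $u$ be the total increase of $H_{v,0},\ldots,H_{v,K-1}$. Mark the new quantities with primes. Then $\sigma_v'=\sigma_v$, and
\[
\tau_i\le\tau_i'\le\tau_i+u\qquad\text{for all }i\le n.
\]
\end{lemma}
\begin{proof}
The times $\tau_i$ with $i\le m(v-1)$ do not involve $v$, so $\sigma_v'=\sigma_v$. Suppose that the inequalities hold for all indices below $i$. Then no time in the list that defines $\tau_i$ decreases. Consider the $i$ smallest times in the original list, which are all at most $\tau_n$. One that belongs to $v$ is some $t_{v,k}$ with $k\le K$, so it increases by at most $u$. One that belongs to $w\ne v$ increases by $\sigma_w'-\sigma_w\le u$. Hence $\tau_i\le\tau_i'\le\tau_i+u$.
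\end{proof}

\paragraph{Changing One Fitness.}
Fix a vertex $v$ and a finite deterministic set $\Lambda$ of levels, which we call \emph{frozen}. Let $\omega$ consist of the variables $F_w,E_{w,k}$ for $w\neq v$, the holding times $H_{v,k}$ for $k\in\Lambda$, and the variables $E_{v,k}$ for $k\notin\Lambda$. The whole process is a function of $(F_v,\omega)$. This pair has law
\begin{equation}\label{eq:law}
\rho(f,\omega)\,\diff\qcal(f)\,\diff\nu(\omega),\qquad
\rho(f,\omega)=\prod_{k\in\Lambda}f g(k)\,e^{-f g(k)H_{v,k}},
\end{equation}
where $\nu$ is the product of Lebesgue measure on the frozen holding times and the law of the other coordinates. Lowering $f$ with $\omega$ fixed keeps the frozen holding times of $v$ and lengthens its other holding times. So Lemma~\ref{lem:delay} applies to this change.

\section{Arbitrary Attachment Functions: the Speed Limit}\label{sec:limit}

In this section we prove Theorem~\ref{thm:limit}. Its hypothesis forces $\liminf q_n\ge1$, because $\qcal_s$ concentrates at $1$. Write $a_k=1/g(k)$ and $n_j=2^{2^j}$. \emph{Epoch} $j$ is the time interval $I_j=[\tau_{n_{j-1}},\tau_{n_j})$, and $T_j$ is its length.

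\subsection{Rigid Time}

Let $y_j=24\log n_j$. For $K\ge0$ define
\[
\beta_j(K)=\max\Big\{\beta\ge0:\ \sum_{k<K}\min(a_k,\beta)\ge y_j\beta\Big\},\qquad r_j(K)=y_j\,\beta_j(K).
\]
We call $r_j(K)$ the \emph{rigid time} of the first $K$ levels. (A related truncation, which discards the first $\eps\log n$ levels, appears in the non-explosion criterion of~\cite{GI}.) Equality holds at the maximum, so
\[
r_j(K)=\sum_{k<K}\min(a_k,\beta_j(K)).
\]
We use three immediate properties:
\begin{itemize}
\item $r_j(K)$ is nondecreasing in $K$;
\item $r_j(K)>0$ if and only if $K\ge y_j$;
\item at most $y_j$ of the levels $k<K$ have $a_k>\beta_j(K)$.
\end{itemize}

Choose $\bar f_j\in(0,1]$ with $\qcal((\bar f_j,1])\le n_j^{-3}\le\qcal([\bar f_j,1])$. Note that $\bar f_j\to1$. Let $\mathcal E_j$ be the event that, for all $v,K\le n_j$, we have $F_v\le\bar f_j$ and
\begin{equation}\label{eq:luck}
\tfrac12\,r_j(K)\le\sum_{k<K}E_{v,k}\min(a_k,\beta_j(K))\le2\,r_j(K).
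\end{equation}

\begin{lemma}[Limits of Luck]\label{lem:luck}
Almost surely, $\mathcal E_j$ holds for all large $j$.
\end{lemma}
\begin{proof}
If $\beta_j(K)=0$, then~\eqref{eq:luck} is trivial. Otherwise divide by $\beta_j(K)$. The sum becomes $X=\sum_k b_kE_{v,k}$, with $b_k\in(0,1]$ and $\sum_k b_k=y_j$. For $b\in[0,1]$ we have $(1-b/2)^{-1}\le2^b$ and $(1+b)^{-1}\le2^{-b}$. Hence $\E e^{X/2}\le2^{y_j}$ and $\E e^{-X}\le2^{-y_j}$, and so
\[
\PP(X>2y_j)\le(2/e)^{y_j},\qquad \PP(X<y_j/2)\le(\sqrt e/2)^{y_j}.
\]
Both bounds are at most $e^{-y_j/6}=n_j^{-4}$. Thus $\PP(\mathcal E_j^c)\le3n_j^{-2}$, which is summable.
\end{proof}

\subsection{Long Epochs}

Call $v$ \emph{$j$-fit} if $F_v>q_{n_{j-1}}$. Let $D_j$ be the largest value of $d_v(\tau_{n_j})$ among $j$-fit vertices, with $D_j=0$ if there are none. Note that $D_j\le n_j$. Call epoch $j$ \emph{long} if
\[
r_j(D_j)\le j^2\,T_j.
\]

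\begin{lemma}[Long Epochs Recur]\label{lem:long}
Almost surely, infinitely many epochs are long.
\end{lemma}
\begin{proof}
Suppose that, for all $j\ge j_0$, the event $\mathcal E_j$ holds and epoch $j$ is not long. Then $r_j(D_j)>0$, so $D_j\ge y_j\to\infty$. Hence there are arbitrarily large $j$ with $D_j=\max_{j_0\le i\le j}D_i$.

For such a $j$, let $w$ be a $j$-fit vertex with $d_w(\tau_{n_j})=D_j$, and let $i_0\le j$ be the epoch in which $w$ starts. Every fixed vertex has fitness less than $1$, so it is $j$-fit for only finitely many $j$. By taking $j$ large we may therefore assume $i_0\ge\max(j_0,3)$.

Let $i_0\le i\le j$. Then $w\le n_i$ and $D_i\le D_j$. Since $F_w\le1$, the lower bound in~\eqref{eq:luck} gives
\[
i^2\,T_i<r_i(D_i)\le2S_{w,D_i}\le2S_{w,D_j}.
\]
But $w$ climbs to level $D_j$ within the epochs $i_0,\ldots,j$. Therefore
\[
S_{w,D_j}\le\sum_{i=i_0}^jT_i\le2S_{w,D_j}\sum_{i\ge3}i^{-2}<S_{w,D_j},
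\]
a contradiction. The lemma now follows from Lemma~\ref{lem:luck}.
\end{proof}

\subsection{Competition for Links in a Long Epoch}

Fix a large $j$. We drop the subscript from $n_j,I_j,T_j,y_j,\beta_j,r_j,\bar f_j$, and put
\[
q=q_{n_{j-1}},\qquad s=s_{n_{j-1}}\asymp j^4\log n,\qquad p=\qcal_s((q,1])=O(j^{-2}).
\]
Let $\theta=j\log n/T$. Call $t\in I$ \emph{calm} if $t<\tau_n-T/j$ and
\[
N(t+u)\le e^{\theta u}N(t)\qquad\text{for all }0\le u<\tau_n-t.
\]
The function $\log N$ is nondecreasing and increases by at most $\log n$ on $I$. By the Hardy--Littlewood maximal inequality for the measure $\diff\log N$, the displayed condition fails on a set of length $O(\log n/\theta)$. So the times in $I$ that are not calm have total length $O(T/j)$, with an absolute constant.

Define the average share of $v$ during the epoch, and its part from calm times:
\[
W_v=\frac1T\int_I\frac{d_v(t)}{N(t)}\,\diff t,\qquad
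\widetilde W_v=\frac1T\int_{\{t\text{ calm}\}}\frac{d_v(t)}{N(t)}\,\diff t.
\]
Both vanish for $v>n$, and
\begin{equation}\label{eq:shares}
\sum_vW_v=1,\qquad\sum_v(W_v-\widetilde W_v)=O(1/j).
\end{equation}

\begin{lemma}[Share of the Fit Vertices]\label{lem:share}
Let $Z_j$ equal $\sum_{v:F_v>q}\widetilde W_v$ if $\mathcal E_j$ holds and epoch $j$ is long, and let $Z_j=0$ otherwise. Then $\E Z_j\le12p$ for all large $j$.
\end{lemma}
\begin{proof}
If $q\ge\bar f$ then $Z_j=0$, so assume $q<\bar f$. Put $\delta=4\log n/s=O(j^{-4})$, and consider the two intervals of fitnesses
\[
U=(q,\bar f\,],\qquad U'=[e^{-\delta}\bar f,\,q].
\]
We have $\qcal_s(U)\le p$. Since $\int f^s\diff\qcal\ge\bar f^{s}n^{-3}$, we also have $\qcal_s((0,e^{-\delta}\bar f))\le n^3e^{-s\delta}=1/n$. Hence, for large $j$,
\[
\qcal_s(U')\ge1-p-1/n\ge1/2,\qquad e^{-\delta}\bar f\ge1/2.
\]

\smallskip\noindent\emph{Step 1: choosing the frozen levels.}
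For $\ell\in\mathbb Z$, let $K_\ell$ be the largest $K\in\{0,\ldots,n\}$ with $r(K)\le2^\ell$, and let
\[
\Lambda_\ell=\{k<K_\ell:a_k>\beta(K_\ell)\}.
\]
This set is deterministic and has at most $y$ elements. Let $\mathcal A_{v,\ell}$ be the event that
\[
2^{\ell-1}<j^2T\le2^\ell,\qquad d_v(\tau_n)\le K_\ell,\qquad
\sum_{k<K_\ell,\ k\notin\Lambda_\ell}a_kE_{v,k}\le2^{\ell+1}.
\]
Suppose that $\mathcal E_j$ holds and the epoch is long, and let $\ell$ be determined by the first of these conditions. Then $r(D_j)\le2^\ell$, so $D_j\le K_\ell$. The third condition follows from~\eqref{eq:luck}. Thus $\mathcal A_{v,\ell}$ holds for every $j$-fit $v\le n$, and
\begin{equation}\label{eq:split}
Z_j\le\sum_{v\le n}\sum_{\ell}\widetilde W_v\,\ind_{\mathcal A_{v,\ell}}\,\ind_{\{F_v\in U\}}.
\end{equation}
Let $\mathcal B_\ell$ be the event $2^{\ell-2}<j^2T\le2^{\ell+1}$. At most three of the events $\mathcal B_\ell$ occur.

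\smallskip\noindent\emph{Step 2: lowering one fitness.}
Fix $v$ and $\ell$, and use the coordinates~\eqref{eq:law} with $\Lambda=\Lambda_\ell$. For fixed $\omega$, regard
\[
\phi(f)=\rho\,W_v\,\ind_{\mathcal B_\ell},\qquad
\widetilde\phi(f)=\rho\,\widetilde W_v\,\ind_{\mathcal A_{v,\ell}}
\]
as functions of the fitness $f$ of $v$. We claim that
\begin{equation}\label{eq:compare}
\widetilde\phi(f)\,f^{-s}\le2\,\phi(f')\,(f')^{-s}\qquad\text{for all }f\in U,\ f'\in U'.
\end{equation}
We may assume that $\mathcal A_{v,\ell}$ holds at $f$. Unprimed quantities below refer to $f$, and primed ones to $f'$. Put $x=\log(f/f')$, so that $0<x\le\delta$ and $1/f'-1/f\le x/f'\le2x$. When $f$ is lowered to $f'$, the first $K_\ell$ holding times of $v$ increase in total by
\[
u=\Big(\frac1{f'}-\frac1f\Big)\sum_{k<K_\ell,\ k\notin\Lambda_\ell}a_kE_{v,k}
\le2^{\ell+2}x\le8j^2Tx.
\]
As $x=O(j^{-4})$, we have $u\le T/j$ for large $j$. By Lemma~\ref{lem:delay}, each endpoint of the epoch moves forward by at most $u$. Hence $T/2<T'<2T$, and $\mathcal B_\ell$ holds at $f'$.

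Let $t$ be calm at $f$. Then $\tau'_{n_{j-1}}\le t+u<\tau_n\le\tau_n'$, so $t+u\in I'$. The links received by $v$ up to time $t$ are delayed by at most $u$, and no link occurs earlier than before. Therefore
\[
d_v'(t+u)\ge d_v(t),\qquad N'(t+u)\le N(t+u)\le e^{\theta u}N(t).
\]
Integrating over calm $t$ gives
\[
W_v'\ge\tfrac12\,e^{-\theta u}\,\widetilde W_v\ge\tfrac12\,e^{-8j^3x\log n}\,\widetilde W_v.
\]
Also $\rho(f',\omega)\ge e^{-yx}\rho(f,\omega)$, by~\eqref{eq:law} and $|\Lambda_\ell|\le y$. For large $j$ we have $8j^3\log n+y\le s$. This proves~\eqref{eq:compare}.

\smallskip\noindent\emph{Step 3: averaging.}
Integrate~\eqref{eq:compare} over $(f,f')\in U\times U'$ with respect to $\qcal_s\otimes\qcal_s$. This gives
\[
\int_U\widetilde\phi\,\diff\qcal\le2\,\frac{\qcal_s(U)}{\qcal_s(U')}\int_{U'}\phi\,\diff\qcal\le4p\int\phi\,\diff\qcal.
\]
Integrating over $\omega$, we obtain
\[
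\E\big[\widetilde W_v\ind_{\mathcal A_{v,\ell}}\ind_{\{F_v\in U\}}\big]\le4p\,\E\big[W_v\ind_{\mathcal B_\ell}\big].
\]
Sum over $v$ and $\ell$. By~\eqref{eq:shares} and~\eqref{eq:split}, $\E Z_j\le12p$.
\end{proof}

\begin{prevproof}{Theorem}{thm:limit}
By Lemma~\ref{lem:share}, $\E Z_j=O(j^{-2})$, so $Z_j\to0$ almost surely. By Lemmas~\ref{lem:luck} and~\ref{lem:long} and by~\eqref{eq:shares}, there is almost surely an infinite sequence of epochs along which
\[
\frac1{T_j}\int_{I_j}\frac{M_{N(t)}((q_{n_{j-1}},1])}{N(t)}\,\diff t
=\sum_{v\ j\text{-fit}}W_v\le Z_j+O(1/j)\longrightarrow0.
\]
In each of these epochs, choose a time $t$ at which the integrand is at most its average, and let $n=N(t)$. Then $n\ge n_{j-1}$, so $q_n\ge q_{n_{j-1}}$. Along these sizes $M_n((q_n,1])/n\to0$.
\end{prevproof}

\paragraph{Other Ways of Combining Fitness and Degree.}
Theorem~\ref{thm:limit} remains true if $fg(k)$ is replaced by any positive weight $w(f,k)$ that is nondecreasing in $f$, provided $w(f,k)f^{-B}$ is nonincreasing in $f$ for some constant $B$. This covers additive fitness and all weights $fg_1(k)+g_2(k)$ with $g_1,g_2\geq0$. Indeed, put $g(k)=w(1,k)$. Then $H_{v,k}\ge a_kE_{v,k}$, which is all that Lemma~\ref{lem:long} uses. In Step 2 we have $1/w(f',k)-1/w(f,k)\le2^BBx\,a_k$ and $\rho(f',\omega)\ge e^{-Byx}\rho(f,\omega)$. Only the constants change.

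\section{Checkpoints: Reaching the Speed Limit}\label{sec:rule}

In this section $g=g^*$. Attachment functions with long fast stretches and sparse slow levels were used in~\cite{GI,Iyer26} to build counterexamples. Here the slow levels serve as tests of fitness. We first show that little time remains once the network is large.

\begin{lemma}[Remaining Time]\label{lem:remaining}
There is an absolute constant $C_0$ such that, for every $A\ge2$ and all $N\geq N_0(\qcal,m)$,
\[
\PP\big(\tau_\infty-\tau_N>C_0(\log N)^{-3}\big)\le e^{-N^{1/3}}.
\]
\end{lemma}
\begin{proof}
Let $Y=\sum_{\ell\ge1}E_\ell/\ell^4$, with independent exponentials $E_\ell$ of mean one, and let $L\ge1$ be an integer. The terms with $\ell>L$ have total mean at most $L^{-3}/3$, so their sum is at most $L^{-3}$ with probability at least $2/3$. A term with $\ell\le L$ is at most $L^{-4}$ with probability at least $\frac12(\ell/L)^4$. Using $L!\ge(L/e)^L$, we get
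\[
\PP(Y\le2L^{-3})\ge\tfrac23\,(2e^4)^{-L}\ge e^{-6L}.
\]
Separate the checkpoints from the other levels. This shows that $F_vS_{v,\infty}$ is stochastically dominated by the sum of two independent copies of $Y$. With $L=\lfloor(\log N)/24\rfloor$, it follows that
\[
\PP(S_{v,\infty}\le8L^{-3})\ge\psi(1/2)\,e^{-12L}\ge\psi(1/2)\,N^{-1/2}.
\]
These events are independent for different $v$, and the vertices $v\le N/m$ start by time $\tau_N$. If the event holds for one of them, then $\tau_\infty\le\tau_N+8L^{-3}$. The lemma follows with $C_0=8\cdot25^3$.
\end{proof}

Fix an integer $A$ with $(\log A)^3\ge32C_0$. Given a large $n$, put
\[
\Delta=9C_0(\log n)^{-3},\qquad J=\lfloor b\log n\rfloor,
\]
where the absolute constant $b>0$ is so small that $A^{2J}\le n^{1/4}$ and $A(2J)^3\Delta\le1/2$. Let $\mathcal G$ be the event that
\[
\tau_\infty-\tau_{\lfloor\sqrt n\rfloor}\le\Delta\qquad\text{and}\qquad
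\tau_\infty-\tau_{A^J}\le C_0(J\log A)^{-3}.
\]
By Lemma~\ref{lem:remaining}, $\PP(\mathcal G^c)\le1/n$ for large $n$. Call the $k$-th link received by a vertex \emph{low} if $k\le A^{2J}$, and \emph{high} otherwise.

\begin{lemma}[Few Links are Low]\label{lem:low}
The expected number of low links among the first $n$ is $O(n/(\log n)^3)$.
\end{lemma}
\begin{proof}
The vertices $v\le\sqrt n$ receive at most $n^{3/4}$ low links in total, and $\mathcal G^c$ contributes at most $1$ to the expectation. On $\mathcal G$, if $v>\sqrt n$ and $t_{v,k}\le\tau_n$, then $v\le n$ and $S_{v,k}\le\Delta$.

Since $g^*(0)=1$, we have $\PP(S_{v,k}\le\Delta)\le\Delta$ for all $k\ge1$. If $k>A^\ell$, then $S_{v,k}$ includes the holding times at the first $\ell$ checkpoints. Their joint density is at most $(\ell!)^4$, so
\[
\PP(S_{v,k}\le\Delta)\le(\ell!)^4\,\frac{\Delta^\ell}{\ell!}\le(\ell^3\Delta)^\ell.
\]
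Grouping the levels between consecutive checkpoints gives
\[
\sum_{k=1}^{A^{2J}}\PP(S_{v,k}\le\Delta)\le A\Delta+A\sum_{\ell=1}^{2J}(A\ell^3\Delta)^\ell
\le A\Delta+A^2\Delta\sum_{\ell\ge1}\ell^3\,2^{1-\ell}=O(\Delta).
\]
Summing over $v\le n$ proves the lemma.
\end{proof}

\begin{lemma}[High Links go to Fit Vertices]\label{lem:high}
For every $q$, the expected number of high links among the first $n$ whose recipient has fitness at most $q$ is at most $n\,\qcal_{J/2}((0,q])+1$.
\end{lemma}
\begin{proof}
Put $X_v=\sum_{\ell=J+1}^{2J}\ell^4H_{v,A^\ell}$. Suppose that $\mathcal G$ holds, $k>A^{2J}$ and $t_{v,k}\le\tau_n$. The holding periods in $X_v$ all begin after $v$ has received $A^J$ links, and all end by $\tau_n$. So they are disjoint subintervals of $[\tau_{A^J},\tau_\infty]$, and
\[
X_v\le(2J)^4\,C_0(J\log A)^{-3}\le J/2.
\]
It therefore suffices to prove, for each $v$ and $k$, that
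\begin{equation}\label{eq:high}
\PP\big(F_v\le q,\ t_{v,k}\le\tau_n,\ X_v\le J/2\big)\le\qcal_{J/2}((0,q])\;\PP(t_{v,k}\le\tau_n).
\end{equation}
Indeed, the probabilities on the right sum to $n$ over all $v$ and $k\ge1$, and $\mathcal G^c$ contributes at most~$1$.

Use the coordinates~\eqref{eq:law} with $\Lambda=\{A^{J+1},\ldots,A^{2J}\}$. Then $X_v$ is a function of $\omega$. Fix $\omega$ with $X_v\le J/2$. The conditional law $\pi$ of $F_v$ given $\omega$ is proportional to $f^Je^{-fX_v}\diff\qcal(f)$. Its density with respect to $\qcal_{J/2}$ is proportional to $f^{J/2}e^{-fX_v}$, which is nondecreasing on $(0,1]$.

The indicator of $\{t_{v,k}\le\tau_n\}$ is also nondecreasing in $f$. To see this, suppose $t_{v,k}>\tau_n$ at $f$, and lower $f$. Let $u$ be the resulting increase of $S_{v,k}$. Lemma~\ref{lem:delay} with $K=k$ gives
\[
\tau_n'\le\tau_n+u<t_{v,k}+u=t_{v,k}'.
\]

So the restriction of $\pi$ to $\{t_{v,k}\le\tau_n\}$ has a nondecreasing density with respect to $\qcal_{J/2}$. Such a measure gives $(0,q]$ at most a fraction $\qcal_{J/2}((0,q])$ of its mass. Averaging over $\omega$ proves~\eqref{eq:high}.
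\end{proof}

\begin{prevproof}{Theorem}{thm:rule}
Add the bounds of Lemmas~\ref{lem:low} and~\ref{lem:high}. With $c=b/3$ we have $J/2\ge c\log n$ for large $n$, and hence $\qcal_{J/2}((0,q])\le\qcal_{c\log n}((0,q])$.
\end{prevproof}

\section{Open Problems}\label{sec:open}

The rule $g^*$ is not monotone. What is the optimal exponent among nondecreasing attachment functions? For polynomial tails and $g(k)\sim k(\log k)^\beta$ with $0<\beta<1$, a heuristic calculation suggests regret $(\log n)^{-\min(\beta,1-\beta)+o(1)}$. This points to the answer $1/2$, which we have not proved.

The powers of $\log\log n$ in Corollary~\ref{cor:rates} are unlikely to be sharp, and our value of $A$ is very large. It would also be interesting to find the optimal exponent of the \emph{expected} regret. For polynomial tails it lies between $1$ and $2$, by Corollary~\ref{cor:rates} and the Borel--Cantelli lemma along powers of two.

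\appendix

\section{Analysis of Specific Fitness Distributions}\label{app:rates}

\begin{prevproof}{Corollary}{cor:rates}
For $0<\eps'\le1/2$ we have $\int f^s\diff\qcal\ge e^{-2s\eps'}\psi(\eps')$. Hence, for $0<\eps<1$,
\begin{equation}\label{eq:tails}
\qcal_s((1-\eps,1])\le e^{2s\eps'}\,\frac{\psi(\eps)}{\psi(\eps')},\qquad
\qcal_s((0,1-\eps])\le\frac{e^{-s\eps/2}}{\psi(\eps/4)}.
\end{equation}

\smallskip\noindent\emph{Lower bounds.}
In case 1, take $\eps'=1/s_n$ and $\eps_n=2c_1(\log\log n)^{-2/\alpha}/s_n$. The first bound in~\eqref{eq:tails} is then $O((s_n\eps_n)^\alpha)$, which is at most $(\log\log n)^{-2}$ if $c_1$ is small.

In case 2, take $\eps'=s_n^{-\gamma}$ and $\eps_n=s_n^{-\gamma-\eta/2}$. Since $1-\gamma=\kappa\gamma$, the logarithm of the first bound is
\[
s_n^{\kappa\gamma+o(1)}-s_n^{\kappa\gamma+\kappa\eta/2+o(1)}.
\]
So the bound is again at most $(\log\log n)^{-2}$ for large $n$. In both cases, Theorem~\ref{thm:limit} with $q_n=1-\eps_n$ gives $R_n\ge\eps_n/2$ infinitely often.

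\smallskip\noindent\emph{Almost sure upper bounds.}
In case 1, let $\eps_n$ be a large multiple of $\log\log n/\log n$. In case 2, let $\eps_n=(\log n)^{-\gamma+\eta}$, where we may assume $\eta<\gamma$. By Theorem~\ref{thm:rule} and the second bound in~\eqref{eq:tails},
\[
\E M_n((0,1-\eps_n])=O(n/(\log n)^3).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $M_n((0,1-\eps_n])\le n/\log n$ for all large $n$ that are powers of two. For these $n$ we have $R_n\le\eps_n+1/\log n$. Since $nR_n$ is nondecreasing, $R_n=O(\eps_n)$ along all $n$.

\smallskip\noindent\emph{Expected regret.}
In case 1 we have $\int f^s\diff\qcal\ge e^{-2}\psi(1/s)\asymp s^{-\alpha}$ for $s\ge2$, and
\[
\int(1-f)f^s\,\diff\qcal\le\sum_{i\ge1}\frac is\,e^{-(i-1)}\,\psi(i/s)=O(s^{-1-\alpha}).
\]
So the mean of $1-f$ under $\qcal_s$ is $O(1/s)$. Integrating the bound of Theorem~\ref{thm:rule} over $q\in(0,1)$ gives $\E R_n=O(1/\log n)$.
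\end{prevproof}

\section{Analysis of Rules that Know the Time}\label{app:around}

\begin{prevproof}{Proposition}{prop:around}
\emph{Part 1.} Divide the links into rounds $(N,2N]$, where $N$ is a power of two. For large $N$, the candidates of a round are the $K=\lceil N^{1/8}\rceil$ youngest vertices at its start. For the first $\lceil\sqrt N\rceil$ links, give weight $1$ to the candidates and $0$ to all other vertices. For the rest of the round, give all weight to the candidate with the most links, breaking ties by age. Except in finitely many rounds, the candidates start at level $0$, since they had weight $0$ in the previous round.

Let $\eps=N^{-1/10}$. Some candidate has fitness at least $1-\eps$, except with probability at most $e^{-2\eps K}$. In the first stage, each link goes to a candidate independently and in proportion to fitness. By Hoeffding's inequality, all empirical frequencies are within $\eps/K$ of their means, except with probability at most $2K\exp(-2\sqrt N\eps^2/K^2)$. Both error probabilities decay faster than any power of $N$. Outside these events the winner has fitness at least $1-3\eps$. So the round contributes $O(\sqrt N+\eps N)$ in expectation to $\sum_i(1-F_{V_i})$. Summing over rounds proves the claim.

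\smallskip\noindent\emph{Part 2.}
Let $K=\lfloor n^{1/11}\rfloor$, $B=K^5$ and $\eps=K^{-1/3}$. Set
\[
g(0)=K^{-2},\qquad g(k)=K\ \ (1\le k\le K),\qquad g(B)=K^{-1},
\]
and let $g=\Gamma$ at all other levels. The law of the first $n$ steps converges as $\Gamma\to\infty$. It therefore suffices to treat the limit, in which the holding times at those other levels are zero.

Call the levels $1,\ldots,K$ the \emph{track}. Let $t$ be the time at which vertex $1$ leaves the track and jumps to level $B$. The vertices $K+2,\ldots,B+1$ all start at time $t$. With probability $1-O(1/K)$, the following statements hold.
\begin{enumerate}
\item[(a)] For each $v\le n$, the total holding time on the track lies between $(1-\eps)/F_v$ and $(1+\eps)/F_v$. This follows from a Chernoff bound.
\item[(b)] $H_{1,B}>2$, and $H_{v,0}>5$ for $2\le v\le K+1$. Together with (a), this means that the first $K+1$ vertices receive no link in $(t,t+2]$.
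\item[(c)] Some $v\in\{K+2,\ldots,B+1\}$ has $F_v\ge1-\eps$, $H_{v,0}\le\eps$ and $H_{v,B}\le\eps$. Each $v$ has these properties independently, with probability of order $K^{-4}$.
\item[(d)] For $N=2B$ and for $N=6B^2$, at most $N/(4K)$ of the first $N$ vertices have $H_{v,0}\le2$. This follows from Markov's inequality.
\end{enumerate}
By (a) and (c), some vertex passes level $B$ by time $t+1+5\eps$. The first vertex $w$ to do so takes all later links. We bound the number of earlier links, using that the first $N$ links go to the first $N$ vertices.

Before time $t+1-\eps$, only vertex $1$ among the first $n$ has left the track. If $2B$ links had occurred by then, (b) and (d) would give $2B\le B+B/2$. So at most $2B$ vertices start before $t+1-\eps$. Among the first $n$ vertices, only these can leave the track by time $t+1+5\eps$. If $6B^2$ links occurred before $w$ passes level $B$, the same count would give $6B^2\le2B^2+3B^2/2$.

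Hence fewer than $6B^2$ links precede that moment, and $w\le6B^2\le n$. By (b), $w$ starts no earlier than $t$. So (a) gives $(1-\eps)/F_w\le1+5\eps$, and $1-F_w\le6\eps$. Therefore
\[
\E R_n\le6\eps+6B^2/n+O(1/K)=O(n^{-1/33}).
\]
\end{prevproof}

\end{document}
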